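# Necessary and Sufficient Independence Tests for Verifying Causal Structure with Latent Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every maximal ancestral graph $G$ on $n$ nodes, we determine up to a polynomial factor how many conditional independence tests are needed to decide whether an unknown causal graph, possibly with latent confounders, is Markov equivalent to $G$. Let $\kappa$ be the number of equivalence classes obtained by deleting one edge from a member of the class of $G$. We show that $\kappa/(2n-1)$ tests are necessary and that $\kappa+n^8$ tests are sufficient. The known tight bounds assume that there are no latent variables, and they rely on Meek's conjecture. In its place, we prove that a graph that agrees with $G$ on polynomially many fixed statements is a subgraph of a graph equivalent to $G$. We specialize the result to several families of graphs and show that, with latent variables, learning a graph can be exponentially harder than verifying it.

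## 1 Introduction

Much of what observational data reveal about causal structure comes from conditional independence (Spirtes et al., 2000; Pearl, 2009). If all common causes are measured, the independencies are described by a directed acyclic graph (DAG). If some are latent, they are described by a *maximal ancestral graph* (MAG) on the measured variables (Richardson and Spirtes, 2002). In both cases, independence tests determine the graph at most up to Markov equivalence.

Often a candidate graph is already available, from an expert or from an earlier study, and the task is to check it. Zhang, Shiragur and Uhler (2024) formalized this task as *membership testing*: given $G$, decide with as few independence tests as possible whether the true graph is Markov equivalent to $G$. For DAGs, they showed that the answer is $2^{\Theta(s)}$ up to factors polynomial in $n$, where $s$ is the size of the largest undirected clique of the essential graph. Franquesa Monés et al. (2026) then showed that $n^{O(s)}$ tests suffice to learn the class from scratch.

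To our knowledge, the problem has remained open when latent confounders are allowed. The tests listed by Jeong et al. (2024) check that the independencies implied by a graph hold, but do not exclude sparser graphs. Learning algorithms give upper bounds that are exponential in the degree (Claassen et al., 2013) or in the size of Markov boundaries (Akbari et al., 2021), and these bounds are not tight for individual graphs. The argument for DAGs does not carry over. It uses Meek's conjecture, proved by Chickering (2002), by which every proper submodel of $G$ lies within a model obtained by a single edge deletion. No such theorem is available for MAGs; see Hu and Evans (2024).

In this paper, we solve the problem for every MAG without selection variables, up to a polynomial factor. Let $\kappa(G)$ count the equivalence classes obtained by deleting one edge from a MAG equivalent to $G$. The optimal number of tests $\nu(G)$ satisfies
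$$\frac{\kappa(G)}{2n-1}\;\le\;\nu(G)\;\le\;\kappa(G)+n^8;$$
see Theorem 21. The lower bound is algebraic, and it applies to adaptive and randomized procedures. The upper bound is non-adaptive. It rests on Theorem 19, which shows that polynomially many tests dispose of every submodel that is not a subgraph of a member of the class.

Latent variables change the answer substantially. A DAG with $s=2$ can require $2^{n-2}$ tests, and a MAG that can be verified with polynomially many tests can require exponentially many to learn; see Example 24. We also determine how many dependence statements must be assumed so that all other violations of faithfulness are detectable; see Corollary 25.

Section 2 collects the definitions and known results that we use, and Section 3 states the problem. We prove the lower bound in Section 4 and the upper bound in Section 5. Section 6 treats special families of graphs, and Section 7 contains a discussion.

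## 2 Preliminaries

### 2.1 Graph theoretical definitions

All graphs are simple. Their edges are *arrows* $u\to v$ or *arcs* $u\leftrightarrow v$. The *skeleton* of a graph records which pairs of nodes are adjacent, and $G[W]$ is the subgraph induced by $W$.

If $u\to v$, then $u$ is a *parent* of $v$ and $v$ is a *child* of $u$. If there is a directed path of positive length from $u$ to $v$, then $u$ is an *ancestor* of $v$ and $v$ is a *descendant* of $u$. We write $\mathrm{de}(u)$ for the set of descendants of $u$. We write $\mathrm{An}(A)$ for the set consisting of $A$ and all ancestors of its nodes, and we call $A$ *ancestral* if $\mathrm{An}(A)=A$. A graph is *ancestral* if it has no directed cycle and no arc joins a node to one of its ancestors.

A *walk* may repeat nodes and edges, whereas a *path* may not. An occurrence of an inner node on a walk is a *collider* if both incident edges have an arrowhead at it, and a *non-collider* otherwise. A path between $x$ and $y$ is *inducing* if all its inner nodes are colliders and belong to $\mathrm{An}(x,y)$. An ancestral graph is *maximal*, or a MAG, if no inducing path joins two non-adjacent nodes.

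A path $\langle x,w_1,\dots,w_r,c,y\rangle$, with $r\ge0$, is *discriminating for $c$* if $x$ and $y$ are non-adjacent and every $w_i$ is both a collider on the path and a parent of $y$. When $r=0$, we call it a *V-configuration*.

### 2.2 Separation and its properties

Let $x,y\notin C$. A walk between $x$ and $y$ is *connecting given $C$* if all its colliders are in $C$ and none of its non-colliders are. If there is no such walk, then $C$ *separates* $x$ and $y$, and we write $x\perp y\mid C$. This is equivalent to $m$-separation (Koster, 2002). For sets, $A\perp B\mid C$ means that $a\perp b\mid C$ for all $a\in A$ and $b\in B$.

Every node of a connecting walk lies in $\mathrm{An}(\{x,y\}\cup C)$. Deleting edges preserves all separations.

**Lemma 1** (Richardson and Spirtes, 2002, Theorem 4.2). *Let $x$ and $y$ be non-adjacent in an ancestral graph. If an inducing path joins them, then no set separates them. Otherwise $\mathrm{An}(x,y)\setminus\{x,y\}$ separates them.*

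**Lemma 2.** *If an inducing path joins non-adjacent nodes $x$ and $y$ of an ancestral graph, then neither of them has a descendant in $\mathrm{An}(x,y)$.*

*Proof.* The inner node next to $y$ has an arrowhead from $y$. It is therefore not an ancestor of $y$, so it is an ancestor of $x$. Hence $x$ is not an ancestor of $y$. Since there are no directed cycles, $x$ is not an ancestor of any node of $\mathrm{An}(x,y)$. The argument for $y$ is symmetric. ∎

**Lemma 3** (Sadeghi, 2017). *Suppose that $x\perp y\mid C$ in an ancestral graph, and let $v\ne x,y$.*

*(a) (Ordered upward-stability.) If $v\in\mathrm{An}(x,y)$, then $x\perp y\mid C\cup\{v\}$.*

*(b) (Ordered downward-stability.) If $v\in C$ has no descendant in $C\cup\{x,y\}$, then $x\perp y\mid C\setminus\{v\}$.*

*(c) (Singleton-transitivity.) If $v\notin C$ and $x\perp y\mid C\cup\{v\}$, then $x\perp v\mid C$ or $y\perp v\mid C$.*

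The next fact is standard; see Ali et al. (2009).

**Lemma 4.** *Let $\langle x,w_1,\dots,w_r,c,y\rangle$ be discriminating for $c$, and let $C$ separate $x$ and $y$. Then $C$ contains every $w_i$, and $C$ contains $c$ if and only if $c$ is a non-collider on the path.*

*Proof.* If $w_i$ is the first of the $w$'s outside $C$, then $\langle x,w_1,\dots,w_i,y\rangle$ is connecting. So $C$ contains every $w_i$, and the whole path must be blocked at $c$. ∎

### 2.3 Markov equivalence and marginalization

Two graphs are *Markov equivalent* if they have the same separations.

**Lemma 5** (Spirtes and Richardson, 1997; see also Ali et al., 2009). *Two MAGs are Markov equivalent if and only if they have the same skeleton and, whenever a path is discriminating for a node in both graphs, that node is a collider on the path in both or in neither.*

We say that a MAG on $W$ *represents $G$ on $W$* if its separations are exactly the separations of $G$ that involve only nodes of $W$. Such a MAG exists for every ancestral graph $G$ and every set $W$ of its nodes (Richardson and Spirtes, 2002, Section 4). In particular, the observed separations of a DAG with latent variables are those of a MAG. Conversely, every MAG arises in this way.

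### 2.4 Gaussian models

A distribution is *Markovian* to $G$ if every separation of $G$ is a conditional independence. It is *faithful* to $G$ if the separations and the conditional independencies coincide.

Let $G$ be a MAG with $n$ nodes and $m$ edges. Let $\Theta_G$ be the set of pairs $(B,\Omega)$ of $n\times n$ matrices such that:

- $B_{vu}=0$ unless $u\to v$;
- $\Omega$ is positive definite, and $\Omega_{uv}=0$ unless $u=v$ or $u\leftrightarrow v$.

We regard $\Theta_G$ as an open subset of $\mathbb R^{n+m}$.

**Lemma 6** (Richardson and Spirtes, 2002, Sections 7 and 8). *The map*
$$(B,\Omega)\mapsto\Sigma=(I-B)^{-1}\,\Omega\,(I-B)^{-\top}$$
*is a bijection from $\Theta_G$ onto the covariance matrices of the regular Gaussian distributions that are Markovian to $G$. Its inverse is rational, and is obtained by regressing each node on its parents. Some of these distributions are faithful to $G$.*

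## 3 General setting for membership testing

We are given a MAG $G$ on a set $V$ of $n\ge2$ nodes. The data are faithful to an unknown MAG $H$ on $V$. As in Zhang, Shiragur and Uhler (2024), we work with an oracle: a *test* of a statement $\langle A,B\mid C\rangle$ reports whether $A\perp B\mid C$ in $H$. Two graphs *agree* on a statement if it is a separation in both or in neither.

**Definition 7.** A *tester* for $G$ is a procedure that performs tests, possibly adaptively, and accepts if and only if $H$ is Markov equivalent to $G$. We write $\nu(G)$ for the smallest worst-case number of tests of a deterministic tester.

**Definition 8.** A *deletion class* of $G$ is the Markov equivalence class of a graph $G'-e$, where $G'$ is a MAG equivalent to $G$, $e$ is an edge of $G'$, and $G'-e$ is maximal. We write $\kappa(G)$ for the number of deletion classes.

Every separation of $G$ holds in every deletion class. One edge can give rise to many deletion classes, since $G'$ ranges over the whole class of $G$.

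## 4 Necessary tests

For DAGs, Zhang, Shiragur and Uhler (2024) obtain their lower bound by tracing the paths that are affected by the deletion of an edge. We avoid paths altogether. As in Uhler et al. (2013), we view an independence statement as a hypersurface in the Gaussian parameter space.

**Lemma 9.** *A statement that is not a separation of $G$ is a separation of at most $2n-1$ deletion classes.*

*Proof.* If the statement is $\langle A,B\mid C\rangle$, choose $x\in A$ and $y\in B$ that are connected given $C$ in $G$. It suffices to prove the claim for $\langle x,y\mid C\rangle$.

For any such pairwise statement, let $\Delta$ be the minor of $\Sigma$ with rows $\{x\}\cup C$ and columns $\{y\}\cup C$, viewed as a function on $\Theta_G$. It vanishes exactly where the Gaussian conditional independence holds.

We first bound its degree. Put $k=|C|+1$. Since $\det(I-B)=1$, Jacobi's identity shows that each $k\times k$ minor of $(I-B)^{-1}$ is, up to sign, an $(n-k)\times(n-k)$ minor of $I-B$. By the Cauchy–Binet formula, $\Delta$ is a polynomial of degree at most $2(n-k)+k\le 2n-1$.

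Now let $M$ be a member of a deletion class, and put $N=\dim\Theta_G$, so that $\dim\Theta_M=N-1$. Every distribution that is Markovian to $M$ is Markovian to $G$. Hence Lemma 6 gives an injective rational map $\Theta_M\to\Theta_G$ that preserves $\Sigma$. Its image is a semialgebraic set of dimension $N-1$. The ideal of real polynomials that vanish on the image is prime, because the image is rationally parametrized by an open set. This ideal has height one, so it is generated by an irreducible polynomial $f_M$.

By Lemma 6, a pairwise statement is a separation of $M$ if and only if its minor vanishes on the image, that is, if and only if $f_M$ divides the minor. Thus $f_M$ determines the separations of $M$, and distinct deletion classes give non-proportional irreducible polynomials.

Finally, $\langle x,y\mid C\rangle$ is not a separation of $G$, so its minor is not the zero polynomial. It therefore has at most $2n-1$ irreducible factors. ∎

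**Theorem 10.** *When $H=G$, every deterministic tester performs at least $\kappa(G)/(2n-1)$ tests. A randomized tester that errs with probability at most $1/3$ on each $H$ performs at least $\kappa(G)/(6n-3)$ tests in expectation.*

*Proof.* By Lemma 9, each test distinguishes $G$ from at most $2n-1$ deletion classes. A deterministic tester must distinguish $G$ from all of them.

For a randomized tester, we may assume that $\kappa(G)\geq 1$. Choose a deletion class uniformly at random, and run the tester on it and on $G$ with the same random bits. The two runs must differ with probability at least $1/3$. If $q$ is the expected number of tests on $G$, they differ with probability at most $q(2n-1)/\kappa(G)$. ∎

A learning algorithm yields a tester. Hence the same bounds hold for every learning algorithm, on every input graph.

## 5 Sufficient tests

### 5.1 Directing the skeleton of $G$

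For each non-adjacent pair $\{x,y\}$ of $G$, fix a set $S_{xy}$ that separates $x$ and $y$ in $G$ and is minimal under inclusion. The *stability tests* are the statements
$$\langle x,y\mid S_{xy}\rangle\qquad\text{and}\qquad\langle x,y\mid S_{xy}\,\triangle\,\{v\}\rangle,\quad v\ne x,y,$$
where $\triangle$ denotes symmetric difference. There are at most $n^3/2$ of them. We call a MAG $H$ *compatible* if it agrees with $G$ on all stability tests.

The following inferences go back to Spirtes et al. (1995) and Claassen and Heskes (2011).

**Lemma 11.** *Let $H$ be compatible, and let $x$ and $y$ be non-adjacent in $G$.*

*(a) The nodes $x$ and $y$ are non-adjacent in $H$.*

*(b) We have $S_{xy}\subseteq\mathrm{An}_H(x,y)$.*

*(c) If $v\in\mathrm{An}_H(x,y)\setminus\{x,y\}$, then $S_{xy}\cup\{v\}$ separates $x$ and $y$ in $G$.*

*Proof.* The set $S_{xy}$ separates $x$ and $y$ in $H$, which gives (a).

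If (b) fails, choose $v\in S_{xy}\setminus\mathrm{An}_H(x,y)$ with no $H$-descendant in $S_{xy}$. By downward-stability, $S_{xy}\setminus\{v\}$ separates $x$ and $y$ in $H$, and hence in $G$. This contradicts minimality.

Part (c) follows from upward-stability in $H$ and compatibility. ∎

**Lemma 12.** *Let $L$ represent $G$ on $W$, and let $\langle x,w_1,\dots,w_r,c,y\rangle$ be discriminating for $c$ in $L$. Suppose that $x$ and $y$ are non-adjacent in $G$ and that $S_{xy}\subseteq W$. Then, for every compatible $H$, all the $w_i$ lie in $\mathrm{An}_H(x,y)$, and $c\in\mathrm{An}_H(x,y)$ if and only if $c$ is a non-collider on the path in $L$.*

*Proof.* By Lemma 4, $S_{xy}$ contains every $w_i$, and it contains $c$ if $c$ is a non-collider. For these nodes, apply Lemma 11(b). If $c$ is a collider, then $S_{xy}\cup\{c\}$ does not separate $x$ and $y$ in $L$, and hence not in $G$. Apply Lemma 11(c). ∎

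Given a compatible $H$, define a graph $K=K(H)$ with the skeleton of $G$ as follows. For adjacent $u$ and $v$, put $u\to v$ if $u$ is an ancestor of $v$ in $H$, and put $u\leftrightarrow v$ if neither is an ancestor of the other. By Lemma 11(a), $H$ is a subgraph of $K$. The two graphs have the same ancestor relation, so $K$ is ancestral.

The technique of directing a skeleton by a partial order, and comparing colliders through ordered stability, is due to Sadeghi (2017) and Sadeghi and Soo (2022). We need a version for ancestral subsets.

**Lemma 13.** *Let $H$ be compatible.*

*(a) The inner node of a V-configuration is a collider in $K$ if and only if it is a collider in $G$.*

*(b) If $W$ is ancestral in $H$ and $K[W]$ is maximal, then $K[W]$ represents $G$ on $W$.*

*Proof.* (a) The inner node of $\langle x,c,y\rangle$ is a non-collider in $K$ exactly when $c\in\mathrm{An}_H(x,y)$. Apply Lemma 12 with $L=G$.

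(b) Let $L$ represent $G$ on $W$. If $x,y\in W$ are non-adjacent in $G$, then $S_{xy}\subseteq W$ by Lemma 11(b). Hence $L$ and $K[W]$ have the same skeleton.

Consider a path between $x$ and $y$ that is discriminating for $c$ in both graphs. By Lemma 12, $c$ is a non-collider in $L$ if and only if $c\in\mathrm{An}_H(x,y)$. By Lemmas 1 and 4, the same condition characterizes when $c$ is a non-collider in the maximal graph $K[W]$. Lemma 5 completes the proof. ∎

Thus $K$ is Markov equivalent to $G$ whenever it is maximal. However, it need not be maximal.

**Example 14.** Let $G$ have the arrow $v\to c$, together with arrows from each of $v$ and $c$ to each of $x$ and $y$. Let $H$ consist of $x\leftrightarrow v\to y$ and $x\leftarrow c\leftrightarrow y$. In both graphs, $\{v,c\}$ is the only set that separates $x$ and $y$, so $H$ is compatible. But $K$ contains the inducing path $x\leftrightarrow v\leftrightarrow c\leftrightarrow y$.

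### 5.2 Excluding inducing paths

We now show that polynomially many further tests exclude every compatible $H$ for which $K$ is not maximal. Such an $H$ must lack an edge of an inducing path of $K$. The difficulty is that the set separating the endpoints of this edge depends on the unknown graph $H$. We choose the path so that this set is determined by $G$ and eight nodes.

Fix a compatible $H$ such that $K$ is not maximal. Among the non-adjacent pairs joined by an inducing path in $K$, choose $\{x,y\}$ such that $W=\mathrm{An}_H(x,y)$ is minimal under inclusion. Write $S=S_{xy}$, and recall that $S\subseteq W$.

**Lemma 15.** *The following hold.*

*(a) Neither $x$ nor $y$ has a descendant in $W$, and no other non-adjacent pair in $W$ is joined by an inducing path in $K$.*

*(b) The graphs $K[W\setminus\{x\}]$ and $K[W\setminus\{y\}]$ represent $G$ on their node sets.*

*(c) No node $v\in W\setminus(S\cup\{x,y\})$ is connected given $S$ both to $x$ in $K[W\setminus\{y\}]$ and to $y$ in $K[W\setminus\{x\}]$.*

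*Proof.* The first claim of (a) is Lemma 2. It implies that $W\setminus\{x\}$ and $W\setminus\{y\}$ are ancestral. Any other pair in $W$ lies in one of these two sets, so the second claim follows from the minimality of $W$.

Part (b) now follows from Lemma 13(b).

For (c), both $S$ and $S\cup\{v\}$ separate $x$ and $y$ in $G$, by Lemma 11(c). By singleton-transitivity, $x\perp v\mid S$ or $y\perp v\mid S$ in $G$. Apply (b). ∎

A *bridge* is a path in $K$ from $x$ to $y$ that consists of arcs and has all its inner nodes in $S$.

A bridge exists. Indeed, by Lemma 1 there is a walk in $K$ that connects $x$ and $y$ given $S$. A shortest such walk lies in $W$ and meets $x$ and $y$ only at its ends. By Lemma 15(c), it has no non-collider. By Lemma 15(a), its end edges are also arcs. It therefore contains a bridge.

The *weight* of a bridge is the sum, over its inner nodes, of their numbers of descendants. Each inner node is an ancestor of $x$ or $y$, so each term is positive. Fix a bridge
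$$\pi=\langle x=v_0,v_1,\dots,v_k,v_{k+1}=y\rangle$$
of minimum weight. We have $k\ge2$, since an ancestor of $x$ or $y$ cannot be joined to both by arcs. The *sides* of an inner node $v_i$ are the two subpaths of $\pi$ from $v_i$ to $x$ and from $v_i$ to $y$.

Part (b) of the next lemma parallels a known property of minimal collider paths (Zhao et al., 2005; Ali et al., 2009). Part (a) is the reason for our choice of weight.

**Lemma 16.** *Let $1\le i\le k$.*

*(a) If $v_i\to t$ in $K$ and $t\in W$, then some side of $v_i$ that avoids $t$ contains a subpath $\langle z,\dots,v_i\rangle$ such that $\langle z,\dots,v_i,t\rangle$ is discriminating for $v_i$ in $K$.*

*(b) Some subpath of $\pi$ is discriminating for $v_i$ in $K$.*

*Proof.* (a) At least one side avoids $t$. On such a side, move away from $v_i$ to the first node $z$ that is not a parent of $t$. This node exists by Lemma 15(a). If $z$ and $t$ are non-adjacent, we are done.

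Otherwise, $z\leftrightarrow t$. Indeed, $z$ is not a parent of $t$, and $t\to z$ is impossible because the node preceding $z$ is a parent of $t$ and is joined to $z$ by an arc.

Suppose that this second case occurs on every side that avoids $t$. Then there is a path of arcs from $x$ to $y$ that avoids $v_i$ and uses only $t$ and nodes of $\pi$. If $t$ is on $\pi$, this path is a bridge of smaller weight. If $t$ is not on $\pi$, then $t\in S$ by Lemma 15(c), so the path is again a bridge. Its weight is smaller because $t$ has fewer descendants than $v_i$. Both cases contradict the choice of $\pi$.

(b) If $v_{i-1}$ and $v_{i+1}$ are non-adjacent, take $\langle v_{i-1},v_i,v_{i+1}\rangle$. Otherwise, the edge between them is not an arc, by the minimality of $\pi$. By symmetry, assume that $v_{i-1}\to v_{i+1}$. Then $v_{i-1}\ne x$, by Lemma 15(a). Part (a), applied to this arrow, gives a discriminating path $\langle z,\dots,v_{i-1},v_{i+1}\rangle$ in which $z,\dots,v_{i-1}$ lie on the side towards $x$. Hence $\langle z,\dots,v_{i-1},v_i,v_{i+1}\rangle$ is discriminating for $v_i$. ∎

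For consecutive nodes $p$ and $q$ of $\pi$, put
$$Z_{pq}=S\setminus\big(\{p,q\}\cup\mathrm{de}_H(p)\cup\mathrm{de}_H(q)\big).$$

**Lemma 17.** *There are consecutive nodes $p$ and $q$ of $\pi$ such that $p\perp q\mid Z_{pq}$ in $H$.*

*Proof.* Suppose not. For each consecutive pair, take a shortest walk in $H$ that connects $p$ and $q$ given $Z_{pq}$. It meets $p$ and $q$ only at its ends, and it lies in $\mathrm{An}_H(\{p,q\}\cup Z_{pq})$.

Since $p\leftrightarrow q$ in $K$, no node of $\{p,q\}\cup Z_{pq}$ is a descendant of $p$ or $q$. Hence no node of the walk is such a descendant. It follows that the walk has arrowheads at $p$ and $q$, and that its non-colliders lie outside $S$. Its colliders lie in $Z_{pq}\subseteq S$.

Concatenate these walks. Each junction is a collider and belongs to $S$. The resulting walk connects $x$ and $y$ given $S$ in $H$, which contradicts compatibility. ∎

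Fix such a pair $p,q$. We call
$$(x,\,v_1,\,v_2,\,v_{k-1},\,v_k,\,y,\,p,\,q)$$
the *signature* of $H$, and we call $\langle p,q\mid Z_{pq}\rangle$ its *witness*. The witness is a separation of $H$. It is not a separation of $G$, because $p$ and $q$ are adjacent in $G$.

We make these choices once for every compatible $H$ with non-maximal $K(H)$. We name the endpoints so that $x$ precedes $y$ in a fixed numbering of $V$.

**Lemma 18.** *Graphs with the same signature have the same witness.*

*Proof.* Let $H$ and $H'$ have the same signature, and use primes for the objects associated with $H'$. The nodes $x,y,p,q$ and the set $S$ are common to both. In particular, all nodes of $\pi$ lie in $W'$.

*Step 1: the edges of $\pi$ are also arcs in $K'$.* By Lemma 15(a) for $H'$, the end edges have arrowheads at $x$ and $y$ in $K'$.

Let $v_i$ be an inner node. By Lemma 16(b), some subpath $\rho$ of $\pi$ is discriminating for $v_i$ in $K$. If $\rho$ is the whole of $\pi$, then $i\in\{1,k\}$. The two edges of $\pi$ at $v_i$ then belong to $\pi'$, since the signatures agree, so they are arcs in $K'$.

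Otherwise, $\rho$ lies in $K[W\setminus\{x\}]$ or in $K[W\setminus\{y\}]$. Call this graph $L$, and let $z$ and $t$ be the endpoints of $\rho$. By Lemma 15(b), $L$ represents $G$ on its node set. This set is ancestral in $H$, so it contains $S_{zt}$. We may therefore apply Lemma 12 to $L$ and $H'$. It shows that $v_i\notin\mathrm{An}_{H'}(z,t)$, whereas both neighbours of $v_i$ on $\rho$ lie in $\mathrm{An}_{H'}(z,t)$. So $v_i$ is an $H'$-ancestor of neither neighbour, and both edges have arrowheads at $v_i$ in $K'$.

*Step 2: if $u\in\{p,q\}$ and $s\in S$ is a descendant of $u$ in $H$, then $s$ is a descendant of $u$ in $H'$.* By Lemma 15(a), $u$ is an inner node of $\pi$. Take a shortest directed path
$$u=t_0\to t_1\to\dots\to t_m=s$$
in $K$. It lies in $W$ and avoids $x$ and $y$.

Any three consecutive nodes of this path form a V-configuration, since otherwise the path could be shortened. By Lemma 13(a), applied to $H$ and to $H'$, the path has no collider in $K'$. All its nodes therefore lie in $\mathrm{An}_{H'}(u,s)$. In particular, $t_1\in W'$.

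By Lemma 16(a), there is a path $\langle z,w_1,\dots,w_r,t_1\rangle$ that is discriminating for $w_r=u$ in $K$, where $z,w_1,\dots,w_r$ are consecutive nodes on one side of $u$. This path omits $x$ or $y$, and $u$ is a non-collider on it. As in Step 1, Lemma 12 applies, and it gives
$$w_1,\dots,w_r\in\mathrm{An}_{H'}(z,t_1).$$

By Step 1, $z\leftrightarrow w_1\leftrightarrow\dots\leftrightarrow w_r$ in $K'$. If the edge between $u$ and $t_1$ had an arrowhead at $u$ in $K'$, then $\langle z,w_1,\dots,w_r,t_1\rangle$ would be an inducing path in $K'$. Its endpoints are non-adjacent, lie in $W'$, and are not the pair $\{x,y\}$. This contradicts Lemma 15(a) for $H'$.

Hence $u\to t_1$ in $K'$. Since $\langle t_0,\dots,t_m\rangle$ has no collider in $K'$, it is directed from $u$ to $s$. This proves Step 2.

Exchanging the roles of $H$ and $H'$, we conclude that $p$ and $q$ have the same descendants within $S$ in both graphs. Thus $Z_{pq}=Z'_{pq}$. ∎

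### 5.3 Markov equivalence of $G$ and $H$

We can now state our replacement for Meek's conjecture.

**Theorem 19.** *For every MAG $G$, there is a set $\mathcal T$ of at most $n^8$ statements with the following property. Every MAG $H$ that agrees with $G$ on $\mathcal T$ is a subgraph of a MAG that is Markov equivalent to $G$ and has the same ancestor relation as $H$.*

*Proof.* Let $\mathcal T$ consist of the stability tests and all witnesses. There are at most $n^8/2$ signatures, so Lemma 18 gives $|\mathcal T|\le n^3/2+n^8/2\le n^8$.

If $H$ agrees with $G$ on $\mathcal T$, then $H$ is compatible. Moreover, $K(H)$ is maximal, since otherwise $H$ and $G$ would disagree on the witness of $H$. By Lemma 13(b) with $W=V$, the graph $K(H)$ is Markov equivalent to $G$. ∎

It remains to pass from subgraphs to single deletions.

**Lemma 20.** *Let $H$ and $K$ be MAGs with the same ancestor relation, and let $H$ be a proper subgraph of $K$. Then $K-e$ is maximal for some edge $e$ of $K$ that is not in $H$.*

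*Proof.* Among the edges of $K$ that are not in $H$, choose $e=ab$ such that $\mathrm{An}(a,b)$ is minimal under inclusion. The graph $K-e$ has the same ancestor relation as $H$ and $K$.

Suppose that an inducing path joins two non-adjacent nodes of $K-e$. Since $K$ is maximal, these nodes are $a$ and $b$. Since $H$ is maximal, some edge $pq$ of the path is not in $H$. We have $p,q\in\mathrm{An}(a,b)$, and $\{p,q\}$ omits $a$ or $b$. By Lemma 2, $\mathrm{An}(p,q)$ is a proper subset of $\mathrm{An}(a,b)$. This contradicts the choice of $e$. ∎

Our main result follows.

**Theorem 21.** *For every MAG $G$ on $n\ge 2$ nodes,*
$$\frac{\kappa(G)}{2n-1}\le\nu(G)\le\kappa(G)+n^8.$$
*The upper bound is achieved by a non-adaptive tester that uses only statements about pairs of nodes.*

*Proof.* The lower bound is Theorem 10.

For the upper bound, choose for each deletion class a statement $\langle a,b\mid C\rangle$ that is a separation of this class, where $ab$ is the deleted edge. Such a statement exists by maximality, and it is not a separation of $G$. The tester performs these $\kappa(G)$ tests and the tests in $\mathcal T$. It accepts if $H$ agrees with $G$ on all of them.

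Graphs equivalent to $G$ are clearly accepted. Conversely, suppose that $H$ is accepted. By Theorem 19, $H$ is a subgraph of a MAG $K$ that is equivalent to $G$ and has the same ancestor relation as $H$.

If $H\ne K$, then Lemma 20 shows that $H$ is a subgraph of a maximal graph $K-e$. The statement chosen for the class of $K-e$ is then a separation of $H$, so $H$ is rejected. This is a contradiction, and hence $H=K$. ∎

## 6 Specialization to particular graphs

### 6.1 Graphs that are easy to verify

For an edge $ab$ of $G$, let $U_{ab}$ be the set of nodes $c\ne a,b$ such that:

- $c$ lies in a triangle of $G$ that contains $a$ or $b$; and
- $c$ belongs to $\mathrm{An}(a,b)$ in some, but not all, MAGs equivalent to $G$.

**Proposition 22.** *We have $\kappa(G)\le\sum_{ab}2^{|U_{ab}|}$, where the sum is over the edges of $G$.*

*Proof.* Let $G_1$ and $G_2$ be equivalent to $G$, and suppose that $M_1=G_1-ab$ and $M_2=G_2-ab$ are maximal. Deleting $ab$ does not change $\mathrm{An}(a,b)$. It suffices to show that $M_1$ and $M_2$ are equivalent whenever $\mathrm{An}(a,b)\cap U_{ab}$ is the same in both. We use Lemma 5.

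Consider a path that is discriminating for $c$ in both graphs. If its endpoints are not $a$ and $b$, then some set separates them in $G$, and hence in both $M_1$ and $M_2$. By Lemma 4, $c$ is a collider in both graphs or in neither.

If the endpoints are $a$ and $b$, then $c$ lies in a triangle of $G$ that contains $a$ or $b$. So $c$ belongs to $\mathrm{An}(a,b)$ in both graphs or in neither. Lemmas 1 and 4 give the same conclusion. ∎

**Corollary 23.** *If $G$ has no triangle, or is the only MAG in its class, then $\nu(G)\le n^8+n^2$. If $G$ has maximum degree $d$, then $\nu(G)\le n^8+nd\,4^{d}$.*

*Proof.* In the first two cases, every $U_{ab}$ is empty. In the last case, $|U_{ab}|\le 2d$ and there are at most $nd$ edges. Apply Theorem 21 and Proposition 22. ∎

In particular, the degree does not enter the exponent of $n$, in contrast with the bound $n^{O(d)}$ of Claassen et al. (2013) for learning.

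### 6.2 The cost of latent variables

Among DAGs, testing takes $2^{\Theta(s)}$ tests up to polynomial factors, and learning takes at most $n^{O(s)}$. Thus the cost of learning is at most quasi-polynomial in $n$ and the cost of testing. Neither the dependence on $s$ nor this relationship survives when latent variables are allowed.

**Example 24.** Let $k=n-2\ge2$. Let $G$ be the DAG with the arrow $a\to b$ and the arrows $c_i\to a$ and $c_i\to b$ for $i=1,\dots,k$. The only undirected edge of its essential graph is $ab$, so $s=2$.

For $A\subseteq\{c_1,\dots,c_k\}$, let $H_A$ contain $a\leftarrow c_i\to b$ for each $c_i\in A$, and $a\leftrightarrow c_i\leftrightarrow b$ for each $c_i\notin A$. It has no other edges.

In both $G$ and $H_A$, a set separates $c_i$ and $c_j$ if and only if it contains neither $a$ nor $b$. In $H_A$, the nodes $a$ and $b$ are separated by $A$ and by no other set. Thus $H_A$ is a MAG, and a test distinguishes it from $G$ only if the conditioning set is $A$. This has two consequences.

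1. We have $\nu(G)\ge2^{n-2}$, although polynomially many tests verify $G$ against all DAGs.
2. A deterministic learning algorithm needs at least $2^{n-2}-1$ tests on some $H_A$, since it can be given the answers of $G$ until only one set $A$ is untried. Yet $H_A$ has no triangle, so $\nu(H_A)\le n^8+n^2$ by Corollary 23.

### 6.3 Detecting violations of faithfulness

Zhang and Spirtes (2008) call a violation of faithfulness *detectable* if the distribution is faithful to no graph at all. For DAGs, they give assumptions under which every violation is detectable. With latent variables, Theorem 21 determines how many dependence statements such assumptions must contain.

**Corollary 25.** *For every MAG $G$, there is a set $\mathcal D$ of at most $\kappa(G)+n^8$ statements, none of them a separation of $G$, with the following property. If $P$ is Markovian to $G$ and no statement in $\mathcal D$ is a conditional independence of $P$, then $P$ is faithful either to $G$ or to no MAG. Every set with this property has at least $\kappa(G)/(2n-1)$ elements.*

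*Proof.* Let $\mathcal D$ consist of the statements used by the tester of Theorem 21 that are not separations of $G$. If such a $P$ is faithful to $H$, then the tester accepts $H$. Hence $P$ is faithful to $G$.

Conversely, by Lemma 6, each deletion class has a faithful Gaussian distribution. This distribution is Markovian but not faithful to $G$, so some statement in $\mathcal D$ must be a separation of the class. Apply Lemma 9. ∎

## 7 Summary and discussion

We have determined the number of independence tests needed to verify any given MAG, up to a polynomial factor. The governing quantity is the number of equivalence classes that lie one edge deletion away. A single test excludes only linearly many of these classes, and polynomially many fixed tests exclude every alternative that is not a submodel of one of them. The result requires no assumption on the degree or on the number of latent variables.

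Our bounds count tests and not running time. The witnesses and the deletion classes can be found by exhaustive search over MAGs, and we do not give an efficient procedure for listing them. We have not optimized the exponent in $n^8$.

Two extensions remain open. The first is to selection bias. Our proof does not cover undirected edges, because directing the skeleton of $G$ according to $H$ may then fail to give an ancestral graph. The second is to learning. Theorem 10 gives a lower bound for every input graph, but Example 24 shows that $\kappa$ alone does not control the cost of learning with latent variables.
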